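\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Lp}{\mathcal L_\psi}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H}
\newcommand{\pD}{{}^{\mathrm p}D}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Polar curves and effective stratifications of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective form of the stratification theorem of Katz--Laumon and Fouvry--Katz. For exponential sums on an arbitrary subscheme of $\A^n_\Z$, we construct the strata by elimination. Their degrees, their logarithmic heights and the excluded primes have bounds that are singly exponential in $n$. The proof rests on a study of polar curves in characteristic $p$. By the same method, for $p$ larger than an explicit function of the degrees, we estimate an arbitrary exponential sum by the dimension of its asymptotic critical locus, and we determine the open set and the rank in the theorem of Katz and Laumon.
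\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a finite field of characteristic $p$ and cardinality $q$, $\psi$ is a nontrivial additive character of $k$, and $\chi$ is a character of $k^*$. Given a locally closed subscheme $V$ of $\A^n_k$, a polynomial $f$, and an invertible function $g$ on $V$, we are interested in the sums
$$S(h)=\sum_{x\in V(k)}\chi(g(x))\,\psi(f(x)+h\cdot x)\qquad (h\in k^n).$$
They appear whenever Poisson summation is applied to a counting problem with congruence conditions. One hopes that $S(h)$ is $O(q^{\dim V/2})$, and one needs to know for which $h$ this fails, and by how much. We write $f_h(x)=f(x)+h\cdot x$, and for positive integers $n$ and $D$ we set
$$B=B(n,D)=(8D)^{2n+3}.$$

\subsection{The stratification problem}
Suppose $V$ and $f$ are defined over $\Z$. Building on the uniformity theorem of Katz and Laumon \cite{KL}, Fouvry and Katz \cite[Theorem 1.1]{FK} prove that there are closed subschemes $X_1\supset\cdots\supset X_n$ of $\A^n_\Z$, with $X_j$ of relative dimension $\leq n-j$, such that
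$$|S(h)|\leq Cp^{(\dim V_{\mathbb C}+j-1)/2}$$
for $k=\mathbb F_p$ and $h\notin X_j(k)$. The constant $C$ depends on $V$ and $f$, and it absorbs a finite set of bad primes. The proof uses general constructibility theorems, and it gives no bound for the $X_j$ or for the bad primes.

The problem of bounding these data is posed by Bonolis, Kowalski and Woo \cite[\S 1.2]{BKW}. They control the dependence on the size of the coefficients by stratifying a universal family, but the dependence on the degrees and on the number of variables is left unspecified. Quantitative sheaf theory \cite{QST} bounds the degrees of strata in each characteristic separately, without producing strata over $\Z$. For homogeneous sums, Bonolis, Browning, Glas and Wang \cite{BBGW} give a more geometric construction by means of singular supports. Our first theorem solves the problem in general.

\begin{theorem}\label{thm:strat}
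There is an effectively computable absolute constant $\kappa$ with the following property. Let $n,r,D,H$ be positive integers, let $0\leq s<r$, and put $E=(2rD)^{\kappa n}$. Let $F_1,\ldots,F_r,f\in\Z[x_1,\ldots,x_n]$ have degrees $\leq D$ and coefficients of absolute value $\leq H$. Let $V\subset\A^n_\Z$ be the subscheme on which $F_1,\ldots,F_s$ vanish and $F_{s+1},\ldots,F_r$ do not all vanish. Then there exist closed subschemes $X_1\supset\cdots\supset X_n$ of $\A^n_\Z$ such that:
\begin{enumerate}[(i)]
\item Every fiber of $X_j\to\mathrm{Spec}\,\Z$ has dimension $\leq n-j$.
\item Each $X_j$ is defined by polynomials of degree $\leq E$ whose coefficients have absolute value $\leq (2H)^E$.
\item For every finite field $k$ of characteristic $p>E$, all $\psi$ and $\chi$, every invertible function $g$ on $V_k$, and every $h\in k^n-X_j(k)$, we have
$$|S(h)|\leq r(8D)^{2n+3}\,q^{(\dim V_k+j-1)/2}.$$
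\end{enumerate}
\end{theorem}

Closed subschemes are covered by taking $F_r=1$. Neither the constant in (iii) nor the range of $p$ depends on $H$ or on $g$. For $k=\mathbb F_p$ with $p\leq E$ we have trivially $|S(h)|\leq E^n$, so over prime fields we get an effective estimate at all primes. The equations of $X_j$ are obtained by solving explicit systems of linear equations.

\subsection{Asymptotic critical points}\label{setup}
For a closed subscheme we can also say where the large sums come from. Let $V\subset\A^n_k$ be a closed subscheme of dimension $d$ defined by polynomials of degree $\leq D$, and let $\deg f\leq D$. Denote by $V^\circ$ the open set where $V$ is smooth of dimension $d$, and put
$$\Lambda=\{(x,h)\in V^\circ\times\A^n:\ \dd f_h \hbox{ vanishes on } T_xV\}.$$
This is a bundle of affine spaces over $V^\circ$. It is smooth of pure dimension $n$.

\begin{definition}\label{defn:sigma}
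Consider the closure of the image of
$$\Lambda\to\mathbb P^n\times\A^{n}\times\A^{n^2}\times\A^1,\quad (x,h)\mapsto\big([1:x],\,h,\,(x_ih_j)_{i,j},\,f(x)\big).$$
For $c\in\bar k$, the \emph{asymptotic critical locus} $\Sigma_c\subset\mathbb P^n$ is the fiber of this closure over $(0,0,c)$. With the convention $\dim\emptyset=-1$, we set
$$\delta=\max\Big(\dim(V-V^\circ),\ \max_{c\in\bar k}\dim\Sigma_c\Big).$$
\end{definition}

Thus $\Sigma_c$ contains the critical points of $f|_{V^\circ}$ with critical value $c$. Over $\mathbb C$, its points at infinity would be the limits of sequences with $f(x)\to c$ and $\|x\|\cdot\|\dd f_x\|\to0$, that is, the points where Malgrange's condition fails.

Choose a prime $\ell$ which is congruent to $1$ modulo $q-1$ and is a primitive root modulo $p$, and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\Lp$ and $\mathcal K_\chi$ be the Artin--Schreier and Kummer sheaves attached to $\psi$ and $\chi$.

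\begin{theorem}\label{thm:delta}
Keep the notation of \ref{setup}, and suppose $p>B$. Then
$$H^i_c(V_{\bar k},g^*\mathcal K_\chi\otimes f^*\Lp)=0\quad\hbox{for } i>d+\delta,$$
and
$$\Big|\sum_{x\in V(k)}\chi(g(x))\psi(f(x))\Big|\leq B\,q^{(d+\delta)/2}.$$
\end{theorem}

Nothing is assumed about the behavior of $V$ or $f$ at infinity. The estimates of Deligne \cite[8.4]{D1}, Katz \cite{K4}, Garc\'ia L\'opez \cite{GL}, Adolphson--Sperber \cite{AS} and Denef--Loeser \cite{DL} are expressed through leading forms or Newton polytopes. Most of them hold for much smaller $p$. If $V=\A^n$, $\deg f\geq2$, and the projective hypersurface defined by the leading form has a singular locus of dimension $\epsilon$, then the part of $\Sigma_c$ at infinity lies in this singular locus. So $\delta\leq\epsilon+1$, and we recover the exponents of Deligne and Katz. The points at infinity cannot be ignored: $x+x^2y$ has no critical point, but its sum is $q$. The lower bound for $p$ must grow exponentially with $n$; see Remark \ref{rem:sharp}.

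\subsection{The Fourier transform}
Suppose in addition that $V=V^\circ$. Let $\mathcal P$ be the Deligne--Fourier transform of $g^*\mathcal K_\chi\otimes f^*\Lp[d]$, regarded as a perverse sheaf on $\A^n$. Its trace function is $(-1)^{d+n}S(h)$. Let $\overline\Lambda$ be the closure of $\Lambda$ in $\mathbb P^n\times\A^n$, let $\overline\Lambda_h$ be its fiber over $h$, and let $W\subset\A^n$ be the complement of the image of $\overline\Lambda-\Lambda$. Then $W$ is the largest open set over which the projection $\pi:\Lambda\to\A^n$ is finite. It is dense, and $\pi$ is flat over it. Let $\mu\geq0$ be the degree of $\pi$ over $W$. It is the number of critical points of $f_h|_V$, counted with multiplicity, for any $h\in W$.

\begin{theorem}\label{thm:lisse}
Suppose $V$ is smooth of pure dimension $d$, and $p>B$.
\begin{enumerate}[(i)]
\item $\mathcal P[-n]|_W$ is a lisse sheaf of rank $\mu$, pure of weight $d$. In particular $|S(h)|\leq\mu q^{d/2}$ for $h\in W(k)$.
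\item If $V$ is geometrically irreducible and $\mu>0$, then $W$ is the largest open set on which $\mathcal P$ is lisse.
\item For $1\leq j\leq n$, the set $\{h:\dim\overline\Lambda_h\geq j\}$ is closed of dimension $\leq n-j$, and $|S(h)|\leq Bq^{(d+j-1)/2}$ outside it.
\end{enumerate}
\end{theorem}

For $V=\A^n$, the condition $0\in W$ says that $f$ is tame in the sense of Broughton \cite{Br}, and $\mu$ is then its total Milnor number. For related results on Fourier transforms of $\mathcal D$-modules, see \cite{IT}.

Our method is modeled on the complex theory of affine polar curves. Their relation to Euler characteristics and to Malgrange's condition is studied by Tib\u ar \cite{T}, Seade--Tib\u ar--Verjovsky \cite{STV} and Jelonek--Tib\u ar \cite{JT}. Spreading out complex results loses an unknown set of primes, so we argue in characteristic $p$ from the start. All the ranks and ramification indices that we meet are smaller than $p$, and this rules out wild ramification and inseparability.

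Section 1 reduces the vanishing of cohomology to statements about generic linear sections, and bounds Betti numbers uniformly in $g$. Section 2 computes Euler characteristics by polar curves and studies the branches of these curves at infinity. Theorems \ref{thm:delta} and \ref{thm:lisse} are proved in Section 3, and Theorem \ref{thm:strat} in Section 4. The Appendix contains a criterion for a perverse sheaf to be lisse, and an elimination lemma.

\section{Fourier transformations and generic linear sections}

\subsection{Conventions}\label{conv}
We denote by $\Omega$ an algebraically closed field containing $k$. Elements of an extension of $\Omega$ are \emph{generic} if they are algebraically independent over $\Omega$ and the generic elements chosen before. We extend scalars to the algebraic closure of the field they generate without changing notation. This affects neither cohomology nor perversity. Tate twists are omitted, and a complex is called lisse if its cohomology sheaves are.

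We write $e(Y,K)=\sum_i(-1)^i\dim H^i_c(Y,K)$ and $e(Y)=e(Y,\Ql)$. The Euler characteristic of a stalk is written $e(K_x)$. A \emph{Kummer sheaf} on $Y$ is a sheaf $\mathcal K=g^*\mathcal K_\chi$ with $g$ invertible on $Y$. Since $\ell\equiv1\bmod (q-1)$, it has coefficients in $\Ql$.

Choose generic $a_1,\ldots,a_n\in\A^n$ and $t_1,\ldots,t_n\in\A^1$. For $0\leq i\leq n$ and a subscheme $Y\subset\A^n_\Omega$, put
$$A_i=\{x: a_1\cdot x=t_1,\ \ldots,\ a_i\cdot x=t_i\},\qquad Y_i=Y\cap A_i.$$

We use freely that the Fourier transform is t-exact \cite[1.3.2.3]{L}, that $Ru_!$ is left t-exact for an affine morphism $u$, and that it is t-exact for an affine immersion \cite[4.1.2, 4.1.3]{BBD}. We also need the following two results.
\begin{enumerate}[(a)]
\item If $Y\subset\A^n_\Omega$ is a closed set defined by polynomials of degree $\leq D$, and $\deg f\leq D$, then $\sum_i\dim H^i_c(Y,f^*\Lp)\leq3(2D+2)^{2n+1}$. This follows from Katz's bound \cite[Theorem 12]{K5}, because $n+1$ general linear combinations of the equations define the same set. The case of a general $\Omega$ reduces to that of $\bar k$ by specialization.
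\item If $K$ is a constructible complex and $\mathcal K$ is a Kummer sheaf on a separated $\Omega$-scheme $Y$ of finite type, then $e(Y,K\otimes\mathcal K)=e(Y,K)$. This is a case of Deligne's theorem that the Euler characteristic depends only on ranks and on wild ramification at infinity \cite[\S 2]{Il}.
\end{enumerate}

The next argument is well known; compare \cite[7.5]{K2}.

\begin{lemma}\label{lm:tame}
A lisse $\Ql$-sheaf of rank $<p-1$ is tamely ramified along every divisor.
\end{lemma}

\begin{proof}
A pro-$p$-group has finite image in $\mathrm{GL}_N(\Ql)$. Since $\ell$ is a primitive root modulo $p$, a primitive $p$-th root of unity has degree $p-1$ over $\Ql$. So $\mathrm{GL}_N(\Ql)$ has no element of order $p$ when $N<p-1$.
\end{proof}

We need a relative form of Deligne's weak Lefschetz theorem \cite[Appendix]{K3}.

\begin{lemma}\label{lm:lef}
Let $S$ be $\mathrm{Spec}\,\Omega$ or $\A^1_\Omega$, and denote projections to $S$ by $\rho$. For a complex $K$ on $\A^n\times S$, put $K_j=K|_{A_j\times S}[-j]$. The functor $K\mapsto K_j$ is t-exact. If $K\in\pD^{\leq0}$, then for $0\leq j<n$ and $i\geq0$ there is an epimorphism
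$$\pH^i(R\rho_!K_{j+1})\twoheadrightarrow\pH^{i+1}(R\rho_!K_j),$$
and it is an isomorphism for $i\geq1$.
\end{lemma}

\begin{proof}
Since $A_{j+1}$ is a generic hyperplane in $A_j$, it is enough to treat the passage from $K$ to $K_1$. Pulling back by a smooth morphism of relative dimension $N$ and shifting by $N$ is t-exact. So is restricting to the geometric generic fiber of a morphism to $\A^N$ and shifting by $-N$. The first assertion follows, since $A_1$ is the generic fiber of $\A^n\times\A^n\to\A^{n+1}$, $(x,a)\mapsto(a,a\cdot x)$.

Let $M$ be the direct image with compact supports of $K$ under $(x,y)\mapsto(a_1\cdot x,y)$. It is a complex on $\A^1\times S$. Its Fourier transform relative to $S$ is the pullback of that of $K$ by $\tau\mapsto\tau a_1$, shifted by $1-n$. The morphism $\mathbb G_m\times\A^n\to\A^n$, $(\tau,a)\mapsto\tau a$, is smooth of relative dimension $1$. Hence the Fourier transform of $M$ lies in $\pD^{\leq0}$ over $\mathbb G_m\times S$. For $i\geq1$, the transform of $\pH^i(M)$ is therefore supported on $0\times S$. So $\pH^i(M)$ has the form $\rho^*Q[1]$ with $Q$ perverse on $S$.

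For $\rho:\A^1\times S\to S$, the functor $R\rho_!$ has perverse amplitude $[0,1]$, and $R\rho_!\rho^*Q[1]=Q[-1]$. It follows that
$$\pH^{i+1}(R\rho_!K)\cong\pH^1\big(R\rho_!\,\pH^i(M)\big)\qquad(i\geq0).$$
By \cite[4.2.6.2]{BBD}, the adjunction map $\pH^i(M)\to\rho^*\,\pH^{i+1}(R\rho_!K)[1]$ is an epimorphism. By the above it is an isomorphism for $i\geq1$. Restrict it to $t_1\times S$ and shift by $-1$.
\end{proof}

\subsection{}\label{cech}
Let $Y\subset\A^n_\Omega$ be given by $F_1=\cdots=F_s=0$ and $G\neq0$. The immersion $\iota:Y\to\A^n$ is affine. For $I\subset\{1,\ldots,s\}$, let $\iota_I:U_I\to\A^n$ be the open set where $G\prod_{l\in I}F_l\neq0$. Given a Kummer sheaf $\mathcal K$ on $Y$ and a polynomial $f$, define perverse sheaves
$$P_{\mathcal K}=\bigoplus_i\pH^i\big(\iota_!(\mathcal K\otimes f^*\Lp)\big),\qquad P'=\bigoplus_{|I|\leq n}\iota_{I!}f^*\Lp[n].$$
We write $P_1$ for $P_{\mathcal K}$ when $\mathcal K$ is trivial.

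\begin{lemma}\label{lm:cech}
$P_1$ is a subquotient of $P'$. For every complex $K$ on $\A^n$, we have $e(\A^n,P_{\mathcal K}\otimes K)=e(\A^n,P_1\otimes K)$.
\end{lemma}

\begin{proof}
The \v Cech complex with $\bigoplus_{|I|=i}\iota_{I!}f^*\Lp$ in degree $-i$ is a resolution of $\iota_!f^*\Lp$. Its terms become perverse after a shift by $n$. So $\pH^{n-i}(\iota_!f^*\Lp)$ is a subquotient of the shifted term of degree $-i$. It vanishes for $i>n$, since a sheaf lies in $\pD^{\geq0}$. For the second assertion, note that
$$\pH^i\big(\iota_!(\mathcal K\otimes f^*\Lp)\big)\cong\iota_!\big(\pH^i(f^*\Lp|_Y)\otimes\mathcal K\big),$$
and apply \ref{conv} (b).
\end{proof}

We now bound Betti numbers by Euler characteristics of linear sections, as in \cite{K5,WZ}. What matters for us is that the bound does not involve $g$.

\begin{proposition}\label{prop:betti}
In the situation of \ref{cech}, suppose $F_1,\ldots,F_s,G,f$ have degrees $\leq D$. Then
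$$\sum_i\dim H^i_c(Y,\mathcal K\otimes f^*\Lp)<B/2.$$
\end{proposition}

\begin{proof}
For a perverse sheaf $P$ on $\A^n$, put $h^i_j=\dim H^i_c(A_j,P|_{A_j}[-j])$ and $e_j=\sum_i(-1)^ih^i_j$ for $0\leq j\leq n$. Put $h^i_{n+1}=e_{n+1}=0$ and
$$\beta(P)=\sum_{j=0}^n(e_j+e_{j+1}).$$
We have $h^i_j=0$ for $i<0$. By Lemma \ref{lm:lef},
$$e_j+e_{j+1}=h^0_j-h^1_j+h^0_{j+1}\geq h^0_j,\qquad\sum_{i\geq1}h^i_j\leq\sum_{i\geq0}h^i_{j+1}.$$
Hence $\sum_ih^i_0\leq\beta(P)$. The function $\beta$ is additive and nonnegative, so it does not increase on passing to a subquotient. By Lemma \ref{lm:cech} and the perverse spectral sequence, the sum in the proposition is at most $\beta(P_{\mathcal K})=\beta(P_1)\leq\beta(P')$.

We may assume $s\leq n+1$. By inclusion and exclusion, $e(U_I\cap A_j,f^*\Lp)$ is a signed sum of $2^{|I|+1}$ terms to which \ref{conv} (a) applies. Using $(2n+1)3^n\leq3\cdot4^n$, we get
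\[\beta(P')\leq(2n+1)\cdot2\cdot3^{n+1}\cdot3(2D+2)^{2n+1}\leq27(8D)^{2n+1}<B/2.\qedhere\]
\end{proof}

Following Katz \cite{K1}, we use tameness to remove the additive character.

\begin{lemma}\label{lm:remove}
Let $V\subset\A^n_\Omega$ be a closed subscheme defined by polynomials of degree $\leq D$, let $\deg f\leq D$, and let $\mathcal K$ be a Kummer sheaf on $V$. Suppose $p>B$.
\begin{enumerate}[(i)]
\item If $\pH^i(Rf_!\mathcal K)$ is lisse on $\A^1$, then $H^i_c(V,\mathcal K\otimes f^*\Lp)=0$.
\item For generic $c$, we have $e(V,\mathcal K\otimes f^*\Lp)=e(V)-e(V\cap f^{-1}(c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:betti} to the generic fiber of $f$. By Lemma \ref{lm:tame}, each $Q=\pH^i(Rf_!\mathcal K)$ is tame. So all slopes of $Q\otimes\Lp$ at $\infty$ are equal to $1$, and $H^j_c(\A^1,Q\otimes\Lp)=0$ for $j\neq0$. Therefore
$$H^i_c(V,\mathcal K\otimes f^*\Lp)\cong H^0_c(\A^1,Q\otimes\Lp).$$
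By the Grothendieck--Ogg--Shafarevich formula, this space has dimension $e(\A^1,Q)-e(Q_c)$, which is zero if $Q$ is lisse. This proves (i). Taking the alternating sum over $i$ and using \ref{conv} (b) gives (ii).
\end{proof}

\section{Calculation on polar curves}

In this section and the next we assume $p>B$, except in Remark \ref{rem:sharp}. The schemes $Y$ and $V$ are closed subschemes of $\A^n_\Omega$ defined by polynomials of degree $\leq D$, and $f$ is a polynomial over $\Omega$ of degree $\leq D$. The \emph{critical scheme} of a function on a smooth scheme is the zero scheme of its differential.

\begin{definition}
Suppose $Y$ is smooth of pure dimension. We denote by $\alpha(Y)$ the length of the critical scheme of a generic linear form on $Y$.
\end{definition}

This scheme is finite, since it is the generic fiber of the projection from the $n$-dimensional conormal bundle of $Y$ to $\A^n$. If $\dim Y=0$, then $\alpha(Y)$ is the number of points of $Y$. The complex analogue of the next formula can be found in \cite{T,STV}.

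\begin{proposition}\label{prop:euler}
If $Y$ is smooth of pure dimension $m$, then
$$e(Y)-e(Y_1)=(-1)^m\alpha(Y),\qquad e(Y)=\sum_{i=0}^m(-1)^{m-i}\alpha(Y_i).$$
\end{proposition}

\begin{proof}
The $Y_i$ are smooth by Bertini's theorem, so the second formula follows from the first. We may assume $m\geq1$. Choose generic vectors $z_1,\ldots,z_{n-1}$, and put $L_j=\A^n/\langle z_1,\ldots,z_j\rangle$. Up to a scalar, the composite
$$\A^n=L_0\xrightarrow{\pi_1}L_1\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_{n-1}}L_{n-1}\cong\A^1$$
is a generic linear form $w$. We denote by $w$ also the induced form on each $L_j$. Let $K^{(j)}$ be the direct image with compact supports on $L_j$ of the constant sheaf $\Ql$ of $Y$. Its stalks are the cohomology of linear sections of $Y$. By Proposition \ref{prop:betti}, they have total dimension $<p-1$.

We claim that $R\pi_{j!}$ takes the vanishing cycles of $K^{(j-1)}$ for $w$, at any value $t\in\A^1$, to those of $K^{(j)}$. The complex $K^{(j-1)}$ is lisse outside a hypersurface $T$ whose choice involves only $z_1,\ldots,z_{j-1}$. As $z_j$ is generic, $\pi_j|_T$ is finite. So if we identify $L_{j-1}$ with $L_j\times\A^1$, then $T$ is closed in $L_j\times\mathbb P^1$. Along $L_j\times\infty$, the cohomology sheaves of $K^{(j-1)}$ are tamely ramified by Lemma \ref{lm:tame}, and this divisor is smooth relative to $w$. By \cite[XIII 2.1.11]{SGA7}, the extension by zero of $K^{(j-1)}$ has no vanishing cycles along it. The claim now follows from proper base change for $L_j\times\mathbb P^1\to L_j$.

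Thus the vanishing cycles of $K^{(n-1)}$ at $t$ are the direct sum of those of $w|_Y$ at the critical points $x$ with $w(x)=t$. By Deligne's Milnor formula \cite[XVI 2.4]{SGA7}, the total dimension (dimension plus Swan conductor) of the complex at $x$ is $(-1)^{m-1}$ times the length of the critical scheme at $x$. Moreover $K^{(n-1)}$ is tame at $\infty$. The Grothendieck--Ogg--Shafarevich formula gives $e(Y)=e(Y_1)-(-1)^{m-1}\alpha(Y)$.
\end{proof}

\begin{lemma}\label{lm:sard}
If $Y$ is smooth of pure dimension $m$, then $f|_Y$ has finitely many critical values.
\end{lemma}

\begin{proof}
Suppose $f$ is nonconstant on an irreducible component $C$ of the critical locus. Among the equations of $Y$, choose $F_1,\ldots,F_{n-m}$ with independent differentials at the generic point of $C$. They define $Y$ near this point. So $C$ is the birational image of a component $C'$ of the set
$$F_1=\cdots=F_{n-m}=0,\qquad\dd f+\sum_l\lambda_l\,\dd F_l=0$$
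in the variables $(x,\lambda)$. By B\'ezout's inequality, $\deg C'\leq D^{2n}$. A general linear section of $C'$ contains an integral curve of degree $\leq D^{2n}$ on which $f$ is nonconstant. On this curve $\dd f=0$, so $f$ is a $p$-th power and its polar divisor has degree $\geq p$. But this degree is at most $D^{2n+1}<p$.
\end{proof}

\subsection{Polar curves}\label{polar}
Let $d=\dim V$, and define $V^\circ$ and $\Lambda$ as in \ref{setup}. Fix $0\leq i\leq d-1$ such that $V_i\subset V^\circ$. Then $V_i$ is smooth of pure dimension $d-i$. Put
$$\Omega_i=\Omega(a_1,\ldots,a_{i+1},t_1,\ldots,t_i),\qquad w=a_{i+1}\cdot x.$$
Here we do not pass to the algebraic closure. The \emph{polar curve} is the $\Omega_i$-scheme
$$\Gamma_i=\{(x,\sigma)\in V_i\times\A^1:\ \dd w+\sigma\,\dd f=0\hbox{ on }T_xV_i\}.$$
There are unique regular functions $\lambda_1,\ldots,\lambda_i$ on $\Gamma_i$ such that
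\begin{equation}\label{eq:xi}
\xi\cdot\dd x+\sigma\,\dd f=0\hbox{ on }T_xV,\qquad\hbox{where }\xi=a_{i+1}+\sum_{l=1}^i\lambda_la_l.
\end{equation}
Suppose $c$ lies in $\Omega$ or is generic, and is not a critical value of $f|_{V_i}$. Then the fiber of $f:\Gamma_i\to\A^1$ over $c$ is the critical scheme of $w$ on $V_i\cap f^{-1}(c)$. So
\begin{equation}\label{eq:fiber}
\mathrm{length}\,(\Gamma_i\cap f^{-1}(c))=\alpha(V_i\cap f^{-1}(c)).
\end{equation}

A \emph{place} of $\Gamma_i$ is a normalized discrete valuation $v$, trivial on $\Omega_i$, of the function field of a component of $\Gamma_i$. The degree of its residue field over $\Omega_i$ is written $\deg v$. The valuation of a vector is the minimum of the valuations of its coordinates. We say that $v$ is \emph{at infinity} if $v(x)<0$. For a function $\varphi$ on $\Gamma_i$, let $\deg_\Gamma\varphi$ be the degree of its polar divisor.

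\begin{lemma}\label{lm:curve}
$\Gamma_i$ is regular of pure dimension $1$, or empty. If $\varphi\in\Omega_i[x]$ has degree $\leq D$ and $v$ is a place with $v(\varphi)<0$, then $|v(\varphi)|\deg v<p$.
\end{lemma}

\begin{proof}
The tuples $(x,\sigma,\lambda_1,\ldots,\lambda_i,a_1,\ldots,a_{i+1})$ with $x\in V^\circ$ satisfying (\ref{eq:xi}) form a bundle of affine spaces of dimension $n-d$ over $V^\circ\times\A^{1+i+in}$. This is a smooth $\Omega$-scheme of pure dimension $(i+1)n+i+1$. It maps to $\A^{(i+1)n+i}$ by $a_1,\ldots,a_{i+1}$ and $t_l=a_l\cdot x$ $(l\leq i)$, and the generic fiber is $\Gamma_i$. This proves the first assertion.

As in the proof of Lemma \ref{lm:sard}, we introduce multipliers for $n-d$ of the equations of $V$. Then a given component of $\Gamma_i$ is birational to a component of a set defined by $i$ linear equations and $2n-d$ equations of degree $\leq D$. So the polar divisor of $\varphi$ on it has degree $\leq D^{2n+1}<p$.
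\end{proof}

In particular, $\deg_\Gamma\varphi$ is the length of the generic fiber of $\varphi$ on $\Gamma_i$. The next lemma relates polar curves to Malgrange's condition. Its proof consists in differentiating with respect to the generic coefficients.

\begin{lemma}\label{lm:key}
Let $v$ be a place of $\Gamma_i$ at infinity.
\begin{enumerate}[(i)]
\item If $v(f)<0$, then $v(w)=v(x)$ and $v(\sigma)=v(w)-v(f)$.
\item If $v(f)\geq0$, then $\sigma\neq0$. With $h=\xi/\sigma$, we have $(x,h)\in\Lambda$, and
$$v(h)+v(x)\geq v(f-c)\quad\hbox{for every }c\in\Omega.$$
In particular $v(h)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some coordinate of $x$ has a pole at $v$, so $\deg v<p$ by Lemma \ref{lm:curve}. The residue field $\Omega'$ is therefore separable over $\Omega_i$, and the completed function field is isomorphic to $\Omega'((\tau))$ over $\Omega_i$. Write $a_l=(a_{l1},\ldots,a_{ln})$. The derivation $\partial/\partial a_{lj}$ of $\Omega_i$ extends to $\Omega'$. Applying it to coefficients gives a derivation $\partial_{lj}$ of $\Omega'((\tau))$. Put $\theta=\tau\,\dd/\dd\tau$. None of these derivations decreases $v$. By Lemma \ref{lm:curve}, we have $v(\theta w)=v(w)$ if $v(w)<0$, and $v(\theta f)=v(f)$ if $v(f)<0$.

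Let $c\in\Omega$ and $\varphi=f-c$. Since $V$ and $\varphi$ are defined over $\Omega$, for any $\Omega$-derivation $\partial$ the vector $\partial x$ is tangent to $V$, and (\ref{eq:xi}) gives $\xi\cdot\partial x+\sigma\,\partial\varphi=0$. Differentiating the relations $a_l\cdot x=t_l$ $(l\leq i)$ and $a_{i+1}\cdot x=w$, we obtain
\begin{align}
\theta w+\sigma\,\theta\varphi&=0,\label{eq:theta}\\
\partial_{i+1,j}w+\sigma\,\partial_{i+1,j}\varphi&=x_j,\nonumber\\
\partial_{lj}w+\sigma\,\partial_{lj}\varphi&=\lambda_lx_j\qquad(l\leq i).\nonumber
\end{align}
Put $\epsilon=\min(0,v(\lambda_1),\ldots,v(\lambda_i))$. The last two equations give
\begin{equation}\label{eq:min}
0>\epsilon+v(x)\geq\min(v(w),v(\sigma\varphi)).
\end{equation}

(i) Take $c=0$. By (\ref{eq:theta}), $v(\sigma f)=v(\sigma\,\theta f)=v(\theta w)\geq v(w)$. So (\ref{eq:min}) gives $v(x)\geq v(w)$, and hence $v(w)=v(x)<0$. Then $v(\sigma f)=v(\theta w)=v(w)$.

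(ii) If $v(w)<0$, then $v(w)=v(\theta w)\geq v(\sigma\varphi)$ by (\ref{eq:theta}). If $v(w)\geq0$, the minimum in (\ref{eq:min}) cannot be $v(w)$. In both cases $v(\sigma\varphi)\leq\epsilon+v(x)$. So $\sigma\neq0$, and
\[v(h)+v(x)\geq\epsilon-v(\sigma)+v(x)\geq v(\varphi).\qedhere\]
\end{proof}

\section{Asymptotic critical points}

\begin{proposition}\label{prop:fiber}
Let $c\in\Omega$, and let $0\leq m\leq d$ be larger than $\dim(V-V^\circ)$ and $\dim\Sigma_c$. Then for generic $c'$,
$$e(V_m\cap f^{-1}(c))=e(V_m\cap f^{-1}(c')).$$
\end{proposition}

\begin{proof}
Let $m\leq i\leq d$. The closure of $A_i$ in $\mathbb P^n$ is a generic linear subspace of codimension $i$, so it misses $V-V^\circ$ and $\Sigma_c$. Outside these two sets, $V\cap f^{-1}(c)$ is smooth of pure dimension $d-1$. By Bertini's theorem, $c$ is not a critical value of $f|_{V_i}$. Neither is $c'$, by Lemma \ref{lm:sard}. If $m=d$, both fibers in the proposition are empty. In general, by Proposition \ref{prop:euler} and (\ref{eq:fiber}), it suffices to show that
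$$\mathrm{length}\,(\Gamma_i\cap f^{-1}(c))=\deg_\Gamma f\qquad(m\leq i\leq d-1).$$
The left side is finite, so $f-c$ vanishes on no component of $\Gamma_i$. Thus we must show that every place $v$ with $v(f-c)>0$ has a center on $\Gamma_i$.

If $v(x)\geq0$, then $v$ has a center on $V_i\cap f^{-1}(c)$. At this point $\dd f\neq0$ on $V_i$. So $v(\sigma)\geq0$, and $v$ has a center on $\Gamma_i$. If $v(x)<0$, then Lemma \ref{lm:key} (ii) gives a point $(x,h)$ of $\Lambda$ with $v(h)>0$ and $v(h)+v(x)>0$. So the specialization of $[1:x]$ lies in $\Sigma_c$. It also lies in the closure of $A_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Take $\Omega=\bar k$ and $\mathcal K=g^*\mathcal K_\chi$. For $0\leq j\leq d$, put
$$M_j=Rf_!(\mathcal K|_{V_j})[d-j].$$
We claim that $\pH^m(M_0)$ is lisse for all $m>\delta$. Otherwise, take the largest $m$ for which it is not lisse, and a point $c\in\bar k$ at which it is not lisse. Then $m\geq0$. Also $m\leq d$, because $R^if_!\mathcal K$ vanishes for $i>2d$ and has finite support for $i=2d$.

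Apply Lemma \ref{lm:lef} with $S=\A^1$ to the complex $\mathcal K[d]$ placed on the graph of $f$. It shows that $\pH^i(M_m)\cong\pH^{m+i}(M_0)$ is lisse for $i\geq1$. It also shows that $\pH^m(M_0)$ is a quotient of $\pH^0(M_m)$, so that $\pH^0(M_m)$ is not lisse at $c$. Since $m>\delta$, the affine scheme $V_m$ is smooth of pure dimension $d-m$, and hence $\pH^i(M_m)=0$ for $i<0$. By Proposition \ref{prop:crit} in the Appendix, the Euler characteristic of the stalk of $M_m$ at $c$ differs from that of the generic stalk. In view of \ref{conv} (b), this contradicts Proposition \ref{prop:fiber}.

The vanishing statement now follows from Lemma \ref{lm:remove} (i). The estimate follows from the trace formula, Proposition \ref{prop:betti}, and the fact that $H^i_c$ has weights $\leq i$ \cite[3.3.1]{D2}.
\end{proof}

\subsection{}\label{count}
From now on in this section, $V$ is smooth of pure dimension $d$. Suppose the critical scheme of $f|_V$ is finite. Then so is that of $f|_{V_i}$ for $1\leq i\leq d$. Indeed, $A_i$ misses the critical points of $f|_V$. So at a critical point of $f|_{V_i}$, we have $\dd f+\sum_{l\leq i}\lambda_la_l\cdot\dd x=0$ on $T_xV$ with $\lambda\neq0$. The tuples $(x,\lambda,a_1,\ldots,a_i)$ with this property form a variety of dimension $in+i$, which is the number of parameters defining $A_i$. Let $\mu_i$ be the length of the critical scheme of $f|_{V_i}$. In particular $\mu_d=\alpha(V_d)$.

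For $i\leq d-1$, let $\overline\Gamma_i\subset V_i\times\mathbb P^1$ be defined by $\sigma_0\,\dd w+\sigma_1\,\dd f=0$, where $\sigma=\sigma_1/\sigma_0$. It is the union of $\Gamma_i$ and a finite set, and it is locally defined by $d-i$ equations. So it is a reduced Cohen--Macaulay curve. The zero and polar divisors of $\sigma$ on it have lengths $\alpha(V_i)$ and $\mu_i$. The places without center on $\overline\Gamma_i$ are those at infinity. Write $\sum_\infty$ for the sum over these places, each weighted by $\deg v$. Since a principal divisor has degree $0$, we get
\begin{equation}\label{eq:div}
\alpha(V_i)-\mu_i+{\sum}_\infty v(\sigma)=0.
\end{equation}
The fiber of $w$ on $\overline\Gamma_i$ over $t_{i+1}$ avoids $\sigma=0$ and $\sigma=\infty$, and it is the critical scheme of $f|_{V_{i+1}}$. Together with (\ref{eq:fiber}), this gives
\begin{equation}\label{eq:deg}
\deg_\Gamma w=\mu_{i+1},\qquad\deg_\Gamma f=\alpha(V_i\cap f^{-1}(c))\quad\hbox{for generic }c.
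\end{equation}
Put $\varepsilon_i=(-1)^{d-i}e(V_i,f^*\Lp)$. By Lemma \ref{lm:remove} (ii) and Proposition \ref{prop:euler},
\begin{equation}\label{eq:eps}
\varepsilon_i+\varepsilon_{i+1}=\alpha(V_i)+\deg_\Gamma f.
\end{equation}

\begin{proposition}\label{prop:rank}
For every $h\in W(\Omega)$, we have $(-1)^de(V,f_h^*\Lp)=\mu$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f_h$, we may assume $h=0$. Then \ref{count} applies, and $\mu_0=\mu$. Let $v$ be a place of $\Gamma_i$ at infinity. If $v(f)\geq0$, Lemma \ref{lm:key} (ii) produces a point of $\overline\Lambda-\Lambda$ over $0$, contrary to $0\in W$. So $v(f)<0$. By Lemma \ref{lm:key} (i), $v(w)<0$ and $v(\sigma)=v(w)-v(f)$. All poles of $f$ and $w$ are at infinity, so (\ref{eq:div}) becomes
$$\alpha(V_i)-\mu_i-\deg_\Gamma w+\deg_\Gamma f=0.$$
By (\ref{eq:deg}) and (\ref{eq:eps}), this says $\varepsilon_i+\varepsilon_{i+1}=\mu_i+\mu_{i+1}$. Since $\varepsilon_d=\mu_d$, we get $\varepsilon_0=\mu_0$.
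\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lisse}]
(i) By Proposition \ref{prop:rank} and \ref{conv} (b), we have $e(\mathcal P_h)=(-1)^n\mu$ on $W$. By Proposition \ref{prop:crit}, $\mathcal P[-n]|_W$ is a lisse sheaf of rank $\mu$. It is pure of weight $d$, because $V$ is smooth and closed and the Fourier transform preserves purity \cite[2.2.1]{KL}.

(ii) We may assume $d\geq1$, and we work over $\bar k$. Let $W'\supset W$ be the largest open set on which $\mathcal P$ is lisse. Suppose that $W'-W$ contains the generic point $h_0$ of an irreducible hypersurface $T$. Let $\Omega$ be an algebraic closure of the function field of $T$, and regard $h_0$ as an $\Omega$-point. Since $\overline\Lambda$ is irreducible of dimension $n$ and dominates $\A^n$, the fiber $\overline\Lambda_{h_0}$ is finite. So \ref{count} applies to $f_{h_0}$.

Let $W_1$ be the analogue of $W$ for the pair $(V_1,f)$. Its complement is a proper closed set defined over $\bar k(a_1,t_1)$ and stable under translation by multiples of $a_1$. If it contained $h_0$, it would contain $T+\A^1a_1$, which is dense. So $h_0\in W_1$. Now replace $f$ by $f_{h_0}$. Proposition \ref{prop:rank} for $V_1$ gives $\varepsilon_1=\mu_1=\deg_\Gamma w$, the degree being taken on $\Gamma_0$.

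Write $N^\pm=\max(\pm N,0)$. The generic fiber of $\sigma$ on $\Gamma_0$ is a generic fiber of $\pi$. So
\begin{equation}\label{eq:mu}
\mu=\alpha(V)+{\sum}_\infty v(\sigma)^+=\mu_0+{\sum}_\infty v(\sigma)^-.
\end{equation}
Combining the first equality with (\ref{eq:eps}), we find
$$\varepsilon_0-\mu={\sum}_\infty\big(v(f)^--v(w)^--v(\sigma)^+\big).$$
If $v(f)<0$, the summand is $-v(\sigma)^-$ by Lemma \ref{lm:key} (i). If $v(f)\geq0$, then $[1:x]$ specializes to a point at infinity of the finite set $\overline\Lambda_{h_0}$ by Lemma \ref{lm:key} (ii). The generic form $a_1$ does not vanish there. So $v(w)=v(x)<0$, and the summand is negative.

As $h_0\in W'$, we have $\varepsilon_0=\mu$. Hence $v(f)<0$ and $v(\sigma)\geq0$ at all places at infinity, and (\ref{eq:mu}) gives $\mu_0=\mu$. Over the local ring of $\A^n$ at the generic point of $T$, the morphism $\pi$ is therefore separated, flat and quasi-finite with fibers of equal length. So it is finite \cite[II 1.19]{DR}, contrary to $h_0\notin W$.

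Thus $W'-W$ has codimension $\geq2$. For a regular function on $\Lambda$, the coefficients of its characteristic polynomial over $W$ extend to $W'$. Since $\Lambda$ is integral and $\pi^{-1}(W)\neq\emptyset$, the function is integral over $W'$. So $\pi$ is finite over $W'$, and $W'=W$.

(iii) The first assertion holds because $\overline\Lambda\to\A^n$ is proper and $\dim\overline\Lambda=n$. The asymptotic critical loci of $f_h$ are contained in $\overline\Lambda_h$, so the estimate follows from Theorem \ref{thm:delta}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $b\geq2$ and $n\geq2$, and let $p<b^{n-1}$ be a prime. Write $p=\sum_{i=2}^n\epsilon_ib^{n-i}$ with $0\leq\epsilon_i<b$. The equations
$$x_2=x_1^{\epsilon_2},\qquad x_i=x_{i-1}^b\,x_1^{\epsilon_i}\quad(3\leq i\leq n)$$
have degree $\leq D=2b-1$. They define a curve $V\cong\A^1$ on which $x_n=x_1^p$. The function $f=x_n-x_1$ is finite \'etale on $V$, so $\delta=-1$. But $\sum_{x\in V(k)}\psi(f(x))=q$ whenever $\psi$ factors through the trace to $\mathbb F_p$. So for odd $D\geq3$, Theorem \ref{thm:delta} fails at every prime $p<((D+1)/2)^{n-1}$.
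\end{remark}

\section{Application to the stratification of exponential sums}

We use the notation of Theorem \ref{thm:strat}. All constants implied by $O(\cdot)$ are absolute and effectively computable. The \emph{norm} of a polynomial over $\Z$ is the sum of the absolute values of its coefficients. We call the polynomial \emph{bounded} if its degree is at most $(2rD)^{O(n)}$ and the logarithm of its norm is at most $(2rD)^{O(n)}\log(2H)$. A product of $(2rD)^{O(n)}$ bounded polynomials is bounded.

\subsection{}\label{control}
Fix $0\leq j\leq n-1$, and put $m=n-j$. For $b=(b_0,\ldots,b_m)\in(\A^n)^{m+1}$ and $\eta,y\in\A^m$, put
$$\phi_b(y)=b_0+y_1b_1+\cdots+y_mb_m,\qquad f_{b,\eta}(y)=f(\phi_b(y))+\eta\cdot y.$$
Let $\mathcal G$ be the set of products of at most $n+1$ of the polynomials $F_1,\ldots,F_r$, with distinct indices. It has at most $(r+1)^{n+1}$ elements, and each has degree $\leq rD$. For $G\in\mathcal G$, let $G_b=G\circ\phi_b$, and let $U_{G,b}\subset\A^m$ be the open set $G_b\neq0$.

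Let $u$ be a set of auxiliary variables. We say that $R\in\mathbb F_p[b,\eta,u]$ is \emph{admissible} if the following holds for all $k$, $\psi$ and $\Omega$ of characteristic $p$, all $G\in\mathcal G$, and all $b$ with coordinates in $\Omega$: the function
$$\eta\mapsto e(U_{G,b},f_{b,\eta}^*\Lp)$$
is constant on the open set of those $\eta\in\Omega^m$ for which $R(b,\eta,u)\neq0$ in $\Omega[u]$.

\begin{proposition}\label{prop:R}
For a suitable set $u$ of $O(n^2)$ variables, there exist a nonzero bounded polynomial $R\in\Z[b,\eta,u]$ and, for every prime $p$, a nonzero polynomial $R_p\in\mathbb F_p[b,\eta,u]$ of degree at most $(2rD)^{O(n)}$, such that $R\bmod p$ and $R_p$ are admissible whenever $p>B(n+1,rD+1)$.
\end{proposition}

\begin{proof}
It suffices to treat one $G\in\mathcal G$ and then multiply the resulting polynomials. If $G=0$ we take $R=1$, and if $G\equiv0\bmod p$ we take $R_p=1$.

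The map $y\mapsto\tilde y=(y,1/G_b(y))$ identifies $U_{G,b}$ with a smooth closed hypersurface of degree $\leq rD+1$ in $\A^{m+1}$. Let $u$ consist of the coordinates of $a_1,\ldots,a_m\in\A^{m+1}$ together with $t_1,\ldots,t_{m-1}$ and $c$. For $0\leq i\leq m-1$, let $Z_i$ be the $\Z$-scheme of tuples $(b,\eta,a_1,\ldots,a_{i+1},y,\sigma,\lambda_1,\ldots,\lambda_i)$ such that $G_b(y)\neq0$ and
\begin{equation}\label{eq:Z}
\dd_y\Big(\big(a_{i+1}+\sum_{l=1}^i\lambda_la_l\big)\cdot\tilde y+\sigma f_{b,\eta}(y)\Big)=0.
\end{equation}
Let $\Theta_i$ be the morphism from $Z_i$ to the affine space with coordinates
$$(b,\eta,a_1,\ldots,a_{i+1},t_1,\ldots,t_i,c)$$
defined by $t_l=a_l\cdot\tilde y$ and $c=f_{b,\eta}(y)$.

The equations (\ref{eq:Z}) express the first $m$ coordinates of $a_{i+1}$ in terms of the other variables. So $Z_i=\mathrm{Spec}\,\Z[T,z,1/G_b]$, where
$$T=(b,\eta,a_1,\ldots,a_i,a_{i+1,m+1}),\qquad z=(y,\sigma,\lambda_1,\ldots,\lambda_i).$$
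There are $O(n^2)$ variables in $T$, and $\nu=m+1+i\leq2n$ variables in $z$. The morphism $\Theta_i$ has the form $(T,z)\mapsto(T,\varphi_1,\ldots,\varphi_\nu)$. Each $\varphi_l$ is a quotient with denominator $G_b^2$. Its numerator and denominator have degree $O(rD)$, and the logarithms of their norms are $O(rDn\log(2H))$.

The ring of $Z_i$ is generated over $\Z[T]$ by the $\nu$ variables in $z$ and by $1/G_b$. These are quotients of the same kind. Take each of them in turn as $\varphi_0$ in Lemma \ref{lm:elim} of the Appendix, and take the leading coefficient of the resulting relation with respect to $Y_0$. Let $R_i$ be the product of these $\nu+1$ leading coefficients. It is a nonzero bounded polynomial on the target of $\Theta_i$, and $\Theta_i$ is finite over the open set $R_i\neq0$. Put $R=R_0\cdots R_{m-1}$. The same construction over $\mathbb F_p$ gives $R_p$.

Now work in characteristic $p>B(n+1,rD+1)$, with either $R\bmod p$ or $R_p$. Over the open set $R_i\neq0$, the source of $\Theta_i$ is empty or smooth of the same dimension as the target. So $\Theta_i$ is finite and flat there, and its fibers have a constant length $N_i$. Suppose $(b,\eta)$ is an $\Omega$-point at which our polynomial is nonzero in $\Omega[u]$. Give $u$ generic values, and put $Y=U_{G,b}\cap f_{b,\eta}^{-1}(c)\subset\A^{m+1}$. By Lemma \ref{lm:sard}, $Y$ is smooth of pure dimension $m-1$, or empty. By (\ref{eq:xi}) and (\ref{eq:fiber}), the corresponding fiber of $\Theta_i$ has length $\alpha(Y_i)$. So $\alpha(Y_i)=N_i$. Lemma \ref{lm:remove} (ii) and Proposition \ref{prop:euler} give
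$$e(U_{G,b},f_{b,\eta}^*\Lp)=e(U_{G,b})-\sum_{i=0}^{m-1}(-1)^{m-1-i}N_i,$$
which does not depend on $\eta$.
\end{proof}

For a polynomial $R(b,\eta,u)$ over any ring, substitute $\eta=(h\cdot b_1,\ldots,h\cdot b_m)$ and expand the result in the variables $(b,u)$. The coefficients are polynomials in $h$. Let $X(R)$ be the closed subscheme of $\A^n$ that they define.

\begin{lemma}\label{lm:dim}
If $R$ is a nonzero polynomial over a field, then $\dim X(R)\leq n-j-1$.
\end{lemma}

\begin{proof}
Suppose $\dim X(R)\geq m$. For generic $b$, the linear map $h\mapsto(h\cdot b_1,\ldots,h\cdot b_m)$ is dominant on $X(R)$. So $R(b,\eta,u)$ vanishes for a dense set of $\eta$, and $R=0$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $R\in\mathbb F_p[b,\eta,u]$ be admissible, and let $d=\dim V_k$. For $h\in k^n$ outside $X(R)$, we have $|S(h)|\leq rB\,q^{(d+j)/2}$.
\end{proposition}

\begin{proof}
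The set $V_k$ is the disjoint union of the sets
$$F_1=\cdots=F_{l-1}=0,\quad F_l\neq0\qquad(s<l\leq r).$$
Let $V'$ be one of them, and let $\mathcal K=g^*\mathcal K_\chi$. By the trace formula, Proposition \ref{prop:betti} and \cite[3.3.1]{D2}, it suffices to show that
$$H^i_c(V'_{\bar k},\mathcal K\otimes f_h^*\Lp)=0\quad\hbox{for }i>d+j.$$

Take $b$ generic over $\bar k$, and let $\Omega$ be an algebraic closure of $\bar k(b)$. Then $\phi_b$ identifies $\A^m_\Omega$ with a generic affine subspace of codimension $j$. Let $\iota:Y\to\A^m_\Omega$ be the inverse image of $V'$. It has dimension $\leq d-j$. The extension by zero of $(\mathcal K\otimes f_h^*\Lp)|_{V'}[d]$ lies in $\pD^{\leq0}$. So by Lemma \ref{lm:lef}, it suffices to show that
\begin{equation}\label{eq:goal}
H^i_c(Y,\phi_b^*\mathcal K\otimes f_{b,\eta_0}^*\Lp)=0\quad\hbox{for }i>d-j,
\end{equation}
where $\eta_0=(h\cdot b_1,\ldots,h\cdot b_m)$. Let $O\subset\A^m_\Omega$ be the open set of $\eta$ with $R(b,\eta,u)\neq0$. Since $h\notin X(R)$, we have $\eta_0\in O$.

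Apply \ref{cech} to $Y$, the Kummer sheaf $\phi_b^*\mathcal K$ and the polynomial $f\circ\phi_b$. We get perverse sheaves $P_{\mathcal K}$, $P_1$ and $P'$ on $\A^m$. Denote the Fourier transform on $\A^m$ by $\mathfrak F$. The open sets occurring in $P'$ are of the form $U_{G,b}$ with $G\in\mathcal G$. Since $R$ is admissible, the stalks of $\mathfrak F(P')$ have constant Euler characteristic on $O$. By Proposition \ref{prop:crit}, $\mathfrak F(P')$ is lisse on $O$. So is its subquotient $\mathfrak F(P_1)$. By Lemma \ref{lm:cech}, the stalks of $\mathfrak F(P_{\mathcal K})$ and $\mathfrak F(P_1)$ have the same Euler characteristics. By Proposition \ref{prop:crit} again, $\mathfrak F(P_{\mathcal K})$ is lisse on $O$.

The complex $K=\iota_!\phi_b^*(\mathcal K\otimes f^*\Lp)[d-j]$ lies in $\pD^{\leq0}$, and so does $\mathfrak F(K)$. We have just shown that all perverse cohomology sheaves of $\mathfrak F(K)$ are lisse on $O$. Hence the stalk
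$$\mathfrak F(K)_{\eta_0}=R\Gamma_c(Y,\phi_b^*\mathcal K\otimes f_{b,\eta_0}^*\Lp)[d-j+m]$$
is concentrated in degrees $\leq-m$. This is (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
Fix $0\leq j\leq n-1$, and take $R$ and $R_p$ from Proposition \ref{prop:R}. Write $R=NR'$, with $N$ a positive integer and $R'$ primitive. By the Chinese remainder theorem, there is a polynomial $R''$ of degree at most $(2rD)^{O(n)}$, with coefficients in $[0,N]$, such that $R''\equiv R_p\bmod p$ for all $p\mid N$. Both $R'$ and $R''$ are bounded. Put
$$X'_{j+1}=X(R')\cup\big(X(R'')\cap\{N=0\}\big)\subset\A^n_\Z,$$
where the union is defined by the product of the two ideals. The substitution $\eta_l=h\cdot b_l$ multiplies the norm of a polynomial of degree $\Delta$ by at most $n^\Delta$. So $X'_{j+1}$ is defined by bounded polynomials. By Lemma \ref{lm:dim}, all its fibers have dimension $\leq n-j-1$.

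Let $p>B(n+1,rD+1)$. If $p\nmid N$, then $R'\bmod p$ is admissible. If $p\mid N$, then $R''\bmod p$ is admissible. In both cases Proposition \ref{prop:bound} gives
$$|S(h)|\leq rB\,q^{(\dim V_k+j)/2}\quad\hbox{for }h\notin X'_{j+1}(k).$$
The subschemes $X_j=X'_1\cap\cdots\cap X'_j$ therefore satisfy (i)--(iii), once $\kappa$ is large enough.
\end{proof}

\section{Appendix}

For a perverse sheaf concentrated in a single degree, the following criterion is contained in \cite[Proposition 5.3]{FL}. We need it without that assumption.

\begin{proposition}\label{prop:crit}
Let $P$ be a perverse sheaf on a smooth connected $\Omega$-variety $X$. If $e(P_x)$ is independent of $x\in X(\Omega)$, then $P$ is lisse.
\end{proposition}

\begin{proof}
By constructibility, $e(P_x)$ has the same value at all geometric points. Let $m=\dim X$. Each simple constituent of $P$ is the intermediate extension of a shifted lisse sheaf $\mathcal F_l$ from a dense open subset of an irreducible closed set $Z_l$. Let $\zeta$ be the generic point of a prime divisor $T$, with inertia group $I$. Then
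$$(-1)^me(P_{\bar\zeta})=\sum_{Z_l=X}\dim\mathcal F_l^{\,I}-\sum_{Z_l=T}\mathrm{rank}\,\mathcal F_l.$$
By assumption this equals $\sum_{Z_l=X}\mathrm{rank}\,\mathcal F_l$. So the $\mathcal F_l$ with $Z_l=X$ are unramified in codimension one. By Zariski--Nagata purity, the corresponding constituents are lisse on $X$. The stalk Euler characteristics of the remaining constituents then add up to zero everywhere. At the generic point of a maximal support among them, the nonzero terms all have the same sign. So there is no remaining constituent, and $P$ is lisse.
\end{proof}

The last lemma is a form of Perron's theorem with parameters and heights. Leading coefficients of such relations are used by Jelonek \cite{J} to describe the set where a polynomial map is not proper.

\begin{lemma}\label{lm:elim}
Let $M,\nu,\Delta,A$ be positive integers, and let
$$Q,Q_0,\ldots,Q_\nu\in\Z[T_1,\ldots,T_M,z_1,\ldots,z_\nu]$$
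have degrees $\leq\Delta$ and norms $\leq A$, with $Q\neq0$. Put $\varphi_l=Q_l/Q$ and $L=6(\nu+1)\Delta^\nu$. Then there is a nonzero $\Phi\in\Z[T,Y_0,\ldots,Y_\nu]$, of degree $\leq L$ in $Y$ and $\leq M\Delta L$ in $T$, such that
$$\Phi(T,\varphi_0,\ldots,\varphi_\nu)=0,$$
and whose coefficients have absolute value $\leq(M\Delta L+1)^{M+\nu+1}A^L$. The same holds over $\mathbb F_p$, with the statements on norms and absolute values omitted.
\end{lemma}

\begin{proof}
Regard the coefficients of $\Phi$ as unknowns. Their number is
$$N_1=\binom{L+\nu+1}{\nu+1}\binom{M\Delta L+M}{M}\leq(M\Delta L+1)^{M+\nu+1}.$$
The polynomial $Q^L\Phi(T,\varphi_0,\ldots,\varphi_\nu)$ has degree $\leq\Delta L$ in $z$ and $\leq(M+1)\Delta L$ in $T$. Its vanishing is a system of homogeneous linear equations with integer coefficients of absolute value $\leq A^L$. The number of equations is at most
$$\binom{\Delta L+\nu}{\nu}\binom{(M+1)\Delta L+M}{M}\leq\Delta^\nu\Big(1+\frac1M\Big)^M\frac{\nu+1}{L+\nu+1}\,N_1<\frac{N_1}2.$$
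So there is a nonzero solution over any field. Over $\Z$, Siegel's lemma gives one whose entries have absolute value $\leq N_1A^L$.
\end{proof}

\end{document}
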